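# A short proof of the Christ–Maldague existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Maldague proved that a Rogers–Brascamp–Lieb–Luttinger functional of four planar sets has maximizers when its SL(2) symmetry is reduced to a one-parameter group of dilations. We give a short proof of this theorem and of the accompanying compactness theorem. It rests on one estimate in polar coordinates and one application of the planar Brunn–Minkowski inequality. In a separate section we also shorten the proof of their convexity and regularity theorem.

## 1. Statement and previous work

Let $a_1,\dots,a_4$ be pairwise linearly independent linear forms on $\mathbb R^2$, and let $b_1,\dots,b_4$ be another such family. Put
$$L_i(x,y)=(a_i(x),b_i(y)),\qquad (x,y)\in\mathbb R^2\times\mathbb R^2 .$$
These are exactly the nondegenerate data $\mathcal L=(L_i)$ that satisfy the partial symmetry hypothesis of [CM]. For a tuple $E=(E_1,\dots,E_4)$ of planar sets of finite measure, write $|E|=(|E_1|,\dots,|E_4|)$ and
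$$S(E)=\bigcap_i L_i^{-1}(E_i),\qquad \Lambda(E)=|S(E)|,\qquad \Theta(e)=\sup_{|E|=e}\Lambda(E).$$
Operations on tuples and inequalities between tuples are componentwise. The dilations $D_t(u,v)=(tu,v/t)$ preserve both $|E|$ and $\Lambda(E)$.

A vector $e\in(0,\infty)^4$ is *admissible* if no other positive vector $e'\le e$ has $\Theta(e')=\Theta(e)$. A planar set is *solid* if, with each point $(u,v)$, it contains the rectangle $[-|u|,|u|]\times[-|v|,|v|]$. Up to null sets, this is the condition $E=E^\dagger$ of [CM]: the set is Steiner symmetric about both axes.

**Theorem 1.** *Let $e\in(0,\infty)^4$.*

*(a) There is a solid tuple $E$ with $|E|=e$ and $\Lambda(E)=\Theta(e)$.*

*(b) Let $E^n$ be solid tuples with $|E^n|=e$ and $\Lambda(E^n)\to\Theta(e)$. After dilating each $E^n$ and passing to a subsequence, the indicator functions converge almost everywhere to those of a solid tuple $E$ with $|E|\le e$ and $\Lambda(E)=\Theta(e)$.*

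*(c) If $e$ is admissible, then in (b) we have $|E_i^n\,\triangle\, E_i|\to0$ for every $i$.*

**Previous results.** When $a_i=b_i$, centred discs are maximizers, by Rogers [R] and Brascamp, Lieb and Luttinger [BLL]. Christ and O'Neill [CO] found all maximizers in that case under a strict admissibility condition.

For general $a_i,b_i$, parts (a) and (c) are Theorems 4.1 and 4.2 of Christ and Maldague [CM]. Theirs is the only earlier proof I know. It has four stages:

1. Reduce to admissible $e$, using continuity of $\Theta$.
2. Prove a compatibility lemma by cutting each set into dyadic rectangles and estimating several sums over $\mathbb Z^4$.
3. Use that lemma to normalize a maximizing sequence and to control fourteen cross terms.
4. Contradict admissibility by gluing translated pieces.

**What is new.** Lemma 2 below, whose proof takes a few lines, replaces both the dyadic analysis and the analysis of cross terms. Lemma 4 gives a strict gain at fixed measures, so existence needs neither admissibility nor continuity of $\Theta$. This also yields (b) for every $e$, admissible or not.

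The outline of symmetrizing, dilating and applying Helly's theorem is shared with [CM] and goes back to Lieb [Lb]. Excluding loss of mass by strict superadditivity is the principle of Lions [Ln].

Sections 2–4 contain the whole proof of Theorem 1. Beyond basic measure theory, they use only Helly's selection theorem, the one-dimensional rearrangement inequality, and the Brunn–Minkowski inequality for convex polygons. Section 5 reproves the regularity theorem [CM, Theorem 4.3]. The counterexample [CM, Theorem 4.4] concerns maps outside the present class and is not treated here.

## 2. Preliminaries

Let $B_r$ be the open disc of radius $r$ centred at $0$. Rescaling $x$ and $y$ multiplies $\Lambda$ by a constant, so we assume that all the forms $a_i,b_i$ have norm at most $1$. Then $|L_i\xi|\le|\xi|$ for $\xi\in\mathbb R^4$. Hence $S(B_\rho,\dots,B_\rho)$ contains a ball of radius $\rho$, and
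$$\Lambda(B_\rho,\dots,B_\rho)\ge\rho^4. \tag{1}$$

Since $(L_1,L_2)$ is invertible, $\Lambda(E)$ is at most a constant times $|E_1||E_2|$. Thus $0<\Theta(e)<\infty$. Changing the $E_i$ on null sets does not change $\Lambda$. If $|E|\le e$, we can enlarge each $E_i$ to measure $e_i$ by taking its union with a suitable centred disc. So $\Lambda(E)\le\Theta(e)$ in that case too.

The one-dimensional rearrangement inequality [R, BLL] says that the measure of $\{y: b_i(y)\in I_i\text{ for all }i\}$ does not decrease when each set $I_i\subset\mathbb R$ of finite measure is replaced by the centred interval of equal measure. Let $E^\dagger$ be obtained from $E$ by making this replacement on all vertical sections, and then on all horizontal sections. Applying the inequality in $y$ for fixed $x$, and then in $x$ for fixed $y$, gives
$$|E^\dagger|=|E|,\qquad \Lambda(E^\dagger)\ge\Lambda(E). \tag{2}$$
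After the first replacement, the horizontal sections shrink as $|v|$ grows. Hence $E^\dagger$ is solid.

Up to a null set, a solid set of measure $m<\infty$ has the form $\{(u,v):|v|<f(|u|)\}$. Its *profile* $f$ is nonincreasing on $(0,\infty)$ and satisfies $f(u)\le m/(4u)$.

## 3. Two lemmas

Fix $e$. For $0<\delta<1$ let
$$G(\delta)=\{(x,y):\ |x||y|\ge\delta,\ \text{ and }\ |a_i(x)|\ge\delta|x|,\ |b_i(y)|\ge\delta|y|\ \text{ for all } i\}.$$

**Lemma 2.** *There is $C=C(\mathcal L,e)$ such that $|S(E)\setminus G(\delta)|\le C\delta$ for all $\delta\in(0,1)$ and all solid tuples $E$ with $|E|\le e$.*

*Proof.* Write $x=r\theta$ and $y=s\varphi$ with unit vectors $\theta,\varphi$, so that $dx\,dy=rs\,dr\,ds\,d\theta\,d\varphi$. At most one $a_i(\theta)$ and at most one $b_i(\varphi)$ vanish. By compactness there is $c>0$ with $\max_i|a_i(\theta)b_i(\varphi)|\ge c$ for all $\theta,\varphi$.

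Fix $\theta,\varphi$, choose $i$ attaining this maximum, and let
$$\Sigma=\{(r,s)\in(0,\infty)^2:(r\theta,s\varphi)\in S(E)\}.$$
The linear map $(r,s)\mapsto(ra_i(\theta),sb_i(\varphi))$ sends $\Sigma$ into $E_i$, so $|\Sigma|\le M:=\max_j e_j/c$. With each point $(r,s)$, the set $\Sigma$ contains $(0,r]\times(0,s]$, so $rs\le M$ on $\Sigma$. Therefore
$$\int_\Sigma rs\,dr\,ds\le M^2,\qquad \int_{\Sigma\cap\{rs<\delta\}}rs\,dr\,ds\le M\delta .$$
The pairs $(\theta,\varphi)$ for which some $|a_i(\theta)|$ or $|b_i(\varphi)|$ is less than $\delta$ form a set of measure $O(\delta)$. Integrate the first bound over these pairs and the second over the others. ∎

**Corollary 3.** *Let $E$ be solid with $|E|\le e$, and let $0<\delta<1$.*

*(a) If $\Lambda(E)>C\delta$, then for some $t$ all four sets $D_tE_i$ contain $B_{\delta^{3/2}}$.*

*(b) For every $R>0$,*
$$\Lambda(E)\le\Lambda(E\cap B_{R/\delta})+\Lambda(E\setminus B_R)+C\delta .$$

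*Proof.* (a) There is a point $(x,y)\in S(E)\cap G(\delta)$. Every $E_i$ then contains the centred rectangle with half-sides $\delta|x|$ and $\delta|y|$, whose product is at least $\delta^3$. Dilate this rectangle to a square.

(b) For $\xi\in G(\delta)$ we have $\delta|\xi|\le|L_i\xi|\le|\xi|$ for all $i$. If $|\xi|<R/\delta$, all four points $L_i\xi$ lie in $B_{R/\delta}$. Otherwise all four lie outside $B_R$. ∎

**Lemma 4.** *For solid tuples $E,F$ there is a tuple $H$ with $|H|=|E|+|F|$ and*
$$\Lambda(H)\ge\Lambda(E)+\Lambda(F)+2\Lambda(E\cap F).$$

*Proof.* Let $f_i,g_i$ be the profiles of $E_i,F_i$, and let $H_i$ have profile $f_i+g_i$. Then $|H|=|E|+|F|$. Fix $x$ with all $a_i(x)\ne0$. The fibre of $S(E)$ over $x$ is
$$X=\{y:|b_i(y)|<f_i(|a_i(x)|)\text{ for all }i\},$$
which is empty or a convex polygon. Let $Y$ and $Z$ be the fibres of $S(F)$ and $S(H)$. Then $Z$ contains $X$, $Y$ and, by the triangle inequality, $X+Y$.

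The Brunn–Minkowski inequality [S] says that $|X+Y|^{1/2}\ge|X|^{1/2}+|Y|^{1/2}$ for nonempty convex $X,Y$. So, whether or not one of the fibres is empty,
$$|Z|\ge|X|+|Y|+2\sqrt{|X||Y|}\ge|X|+|Y|+2|X\cap Y|.$$
Integrate in $x$. ∎

## 4. Proof of Theorem 1

**Part (b).** Write $\Theta=\Theta(e)$. By Corollary 3(a), we may discard finitely many terms and dilate the others so that every $E_i^n$ contains a fixed disc $B_{\rho_0}$.

The profiles are nonincreasing and bounded by $e_i/(4u)$. By Helly's theorem they converge pointwise on $(0,\infty)$ along a subsequence. Let $E$ be the solid tuple with the limiting profiles. Then $\mathbf 1_{E_i^n}\to\mathbf 1_{E_i}$ almost everywhere, and $|E|\le e$ by Fatou's lemma. Dominated convergence gives
$$\Lambda(E^n\cap B_R)\to\Lambda(E\cap B_R)\qquad\text{for every }R>0. \tag{3}$$

We know that $\Lambda(E)\le\Theta$. Suppose that $\eta:=\Theta-\Lambda(E)>0$. Apply Corollary 3(b) to $E^n$, let $n\to\infty$ using (3), and then let $\delta\to0$. This gives
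$$\liminf_{n\to\infty}\Lambda(E^n\setminus B_R)\ge\eta\qquad\text{for every }R>0. \tag{4}$$

Now fix $\delta\in(0,1)$ with $C\delta<\eta$, and put $\rho=\min(\rho_0,\delta^{3/2})$. Let $R\ge\rho$. By (2), (4) and Corollary 3(a), for large $n$ the tuple $(E^n\setminus B_R)^\dagger$ has a dilate $F^n$ whose four sets contain $B_\rho$. The four sets of the solid tuple $E^n\cap B_R$ also contain $B_\rho$, and $|E^n\cap B_R|+|F^n|=e$. Lemma 4, with (1) and (2), gives
$$\Theta\ge\Lambda(E^n\cap B_R)+\Lambda(E^n\setminus B_R)+2\rho^4. \tag{5}$$
Let $n\to\infty$ and then $R\to\infty$. Since $\rho$ depends on neither, we obtain
$$\Theta\ge\Lambda(E)+\eta+2\rho^4=\Theta+2\rho^4,$$
a contradiction. Hence $\Lambda(E)=\Theta$.

**Part (a).** By (2) there is a solid maximizing sequence. Take the limit given by (b), and enlarge each $E_i$ to measure $e_i$ by adjoining a centred disc.

**Part (c).** The limit has $|E_i|>0$, $|E|\le e$ and $\Theta(|E|)=\Theta(e)$. Admissibility forces $|E|=e$. Then $|E_i^n\triangle E_i|=2|E_i\setminus E_i^n|\to0$ by dominated convergence. ∎

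## 5. Convexity and regularity

This section is not needed for Theorem 1.

### Statement

Fix $i$, choose $k\ne i$, and use $z=L_i\xi$ and $w=L_k\xi$ as coordinates on $\mathbb R^4$. For $j\ne i$ we can write $L_j\xi=A_j(w-T_jz)$, where $A_j$ is diagonal and invertible and $T_j=\operatorname{diag}(\alpha_j,\beta_j)$. These matrices depend continuously on $\mathcal L$, and we suppress their dependence on $i$. The three $\alpha_j$ are distinct, as are the three $\beta_j$. With a Jacobian constant $c_i>0$,
$$\Lambda(E)=c_i\int_{E_i}K_i,\qquad K_i(z)=\Big|\bigcap_{j\ne i}W_j(z)\Big|,\qquad W_j(z)=T_jz+A_j^{-1}E_j .$$

Let $\mathcal L^0$ satisfy $a_j=b_j$ for all $j$, and let $E_j^0=B_{r_j}$ have area $e_j$. A superscript $0$ marks objects built from these data. The function $K_i^0$ is radial. For $z\neq0$, the $W_j^0(z)$ are three discs with distinct collinear centres. The hypotheses of [CM] are that, for every $i$:

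* **Strict admissibility.** On $\partial E_i^0$, the function $K_i^0$ is positive and has negative left radial derivative.
* **Genericity.** For $z\in\partial E_i^0$, the intersection of the three discs is bounded by two or four arcs that meet transversally. In the first case it is the intersection of two of the discs, and its closure lies inside the third. In the second case two arcs lie on one circle, and one arc lies on each of the other two.

**Theorem 5** ([CM, Theorem 4.3]). *Assume these hypotheses. If $\mathcal L$ is as in Section 1 and close enough to $\mathcal L^0$, then every solid maximizer with $|E|=e$ consists, up to null sets, of convex domains with $C^\infty$ boundaries of positive curvature.*

The final bootstrap below is that of [CM]. The savings are in Step 1, which removes the need for [CM, §8], and in Step 3, which replaces the Stokes and excision argument of [CM, Lemma 9.4] by bounded convergence.

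Call the points where the arcs meet *corners*. Each corner lies on exactly two circles, and no other point of the closed intersection lies on more than one. This is clear in the case of two arcs. In the case of four arcs no two discs are nested, so any two circles cross transversally. If all three had a common point, they would all cross at that point and its mirror image, leaving only two corners. It follows that the corners move smoothly with $z$, so $K_i^0$ is smooth near $\partial E_i^0$.

Like [CM], we use the following uniqueness theorem for the symmetric case. Let $\kappa_i(p)$ be the length of the section of $\bigcap_{j\ne i}W_j^0(p,0)$ by the horizontal axis.

> **[CO, Theorem 1.1].** Suppose that each $\kappa_i$ is positive and has negative left derivative at $r_i$. Then every maximizer for $\mathcal L^0$ with measures $e$ is, up to null sets, $(\psi(B_{r_j})+L_j^0\xi)_j$ for some $\psi\in \mathrm{SL}(2)$ and $\xi\in\mathbb R^4$.

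Genericity implies this hypothesis. In both cases, two circles $j,k$ contribute exactly one arc each, and by symmetry these arcs cross the axis. So near $r_i$, the function $\kappa_i$ is the overlap of two intervals, neither containing the other. It is positive and has slope $-|\alpha_j^0-\alpha_k^0|$.

### Proof of Theorem 5

Let $\mathcal L^n\to\mathcal L^0$, and let $E^n$ be solid maximizers for $\mathcal L^n$ with $|E^n|=e$. It suffices to prove the conclusion for dilates of $E^n$ along a subsequence. Write $\Lambda_n$ for the functional of $\mathcal L^n$ and $\Theta_n$ for its supremum at $e$.

**Step 1: convergence to discs in $L^1$.** Invertible affine maps act continuously on $L^1$. Hence the kernels $K_i$ are continuous. For the same reason, if the data converge and the sets converge in $L^1$, then the kernels converge boundedly and locally uniformly, and so the functionals converge.

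The $\Theta_n$ are bounded, so we may assume $\Theta_n\to\Theta$. Testing on fixed tuples shows that $\Theta\ge\Theta_0$. The proof of Theorem 1(b) applies with $\Lambda_n$ acting on the $n$th tuple: the constant in Lemma 2 is uniform in $n$, (3) holds by the preceding paragraph, and the left side of (5) becomes $\Theta_n$. We obtain a solid almost-everywhere limit $E$ with $|E|\le e$ and $\Lambda_0(E)\ge\Theta\ge\Theta_0$.

Every enlargement of $E$ to measures $e$ is thus a maximizer for $\mathcal L^0$, and so consists of homothetic ellipses. Therefore $|E|=e$, since otherwise we could add an essentially unbounded set. Solid ellipses are centred and parallel to the axes. After one more dilation, $E^n\to E^0$ in $L^1$, and $K_i^n\to K_i^0$ locally uniformly.

**Step 2: uniform convergence.** Replace $E_i^n$ by its interior, which is solid and has the same measure. It maximizes $\int K_i^n$ among sets of its measure, so for some level $\tau_i^n$,
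$$\{K_i^n>\tau_i^n\}\subset E_i^n\subset\{K_i^n\ge\tau_i^n\}. \tag{6}$$
There are no exceptional null sets, because $K_i^n$ is continuous and $E_i^n$ is open and solid.

By Step 1, both $E_i^n$ and its complement contain points that approach $\partial E_i^0$. So $\tau_i^n$ tends to the value $\tau_i^0$ of $K_i^0$ on that circle. For small $\varepsilon>0$ and large $n$, (6) shows that $E_i^n$ contains the circle of radius $r_i-\varepsilon$ and misses the circle of radius $r_i+\varepsilon$. Solid sets are star-shaped, so
$$B_{r_i-\varepsilon}\subset E_i^n\subset B_{r_i+\varepsilon}. \tag{7}$$

**Step 3: convergence in Lipschitz norm.** Write $z=(p,q)$ and $w=(u,v)$. The vertical section of $W_j^n(z)$ at $u$ is an interval centred at $\beta_j^nq$, with length independent of $q$. So the length $\ell^n(u,z)$ of the intersection of the three sections is piecewise linear in $q$. If the intersection is nonempty, with top endpoint supplied only by $W_j^n$ and bottom endpoint only by $W_k^n$, the slope is $\beta_j^n-\beta_k^n$.

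For bounded $z$, the slopes are uniformly bounded and vanish for $u$ outside a fixed interval. Thus $K_i^n$ is Lipschitz in $q$ and, for right derivatives,
$$\partial_qK_i^n(z)=\int\partial_q\ell^n(u,z)\,du. \tag{8}$$

Let $z_n\to z\ne0$. Discard the finitely many $u$ whose vertical line is tangent to one of the circles $\partial W_j^0(z)$ or passes through a common point of two of them. For any other $u$, (7) leaves two possibilities. Either one section is empty in the limit and for all large $n$, or the six endpoints converge to six distinct limits. In both cases $\partial_q\ell^n(u,z_n)\to\partial_q\ell^0(u,z)$.

Bounded convergence gives $\partial_qK_i^n(z_n)\to\partial_qK_i^0(z)$. Horizontal sections give the same for $\partial_p$. Since $\nabla K_i^0$ is continuous near $\partial E_i^0$, the derivatives converge uniformly there. That is,
$$K_i^n\to K_i^0\quad\text{in Lipschitz norm on a fixed annulus about }\partial E_i^0. \tag{9}$$
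By (6), (7) and the negative radial derivative of $K_i^0$, for large $n$ the boundary $\partial E_i^n$ is exactly the level set $\{K_i^n=\tau_i^n\}$ in this annulus, and it is a Lipschitz radial graph.

**Step 4: the gradient is linear in the corners.** Fix $z_0\in\partial E_i^0$, and let $w_0$ be a corner at which circles $j$ and $k$ cross. Near $(z_0,w_0)$, the condition $w\in\partial W_j^n(z)\cap\partial W_k^n(z)$ reads
$$\Phi^n(z,w):=\Big(K_m^n\big(A_m^n(w-T_m^nz)\big)-\tau_m^n\Big)_{m=j,k}=0 .$$
By (9), $\Phi^n\to\Phi^0$ in Lipschitz norm. By transversality, $J=\partial_w\Phi^0(z_0,w_0)$ is invertible. So for large $n$, and for $z$ in a small fixed disc $U$ about $z_0$, the map $w\mapsto w-J^{-1}\Phi^n(z,w)$ is a contraction of a small fixed closed disc about $w_0$. Its fixed point $P^n(z)$ is continuous in $z$, and $P^n\to P^0$ uniformly.

Do this for each corner. Shrinking $U$ and using (7), we find that for large $n$ the points $P^n(z)$ are the only points of $\bigcap_j\overline{W_j^n(z)}$ on more than one boundary curve.

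Let $\Gamma_j$ be the part of $\partial W_j^n(z)$ inside the other two sets, oriented counterclockwise. Its endpoints are among the $P^n(z)$. By (7), it consists of arcs joining these points in the same pattern as for the limiting discs. Since $u$ is nonincreasing along the upper half of each curve and nondecreasing along the lower half, (8) and its horizontal counterpart become
$$\partial_qK_i^n=-\sum_{j\ne i}\beta_j^n\int_{\Gamma_j}du,\qquad \partial_pK_i^n=\sum_{j\ne i}\alpha_j^n\int_{\Gamma_j}dv .$$
The integral over each arc is a difference of coordinates of its endpoints. Hence, for large $n$ and for $n=0$,
$$\nabla K_i^n(z)=\sum_{\text{corners }P}N_P^n\,P^n(z)\qquad(z\in U), \tag{10}$$
with constant matrices $N_P^n\to N_P^0$.

**Step 5: bootstrap.** Cover each $\partial E_i^0$ by finitely many such discs $U$, with union $V_i$. Take $n$ so large that Step 4 applies on all of them and $\partial E_i^n\subset V_i$ for every $i$. By (10), $K_i^n\in C^1(V_i)$.

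Suppose that $K_j^n\in C^s(V_j)$ for all $j$, where $s\ge1$. The contraction property makes $\partial_w\Phi^n$ invertible, so each $P^n$ is $C^s$ by the implicit function theorem. Then (10) gives $K_i^n\in C^{s+1}(V_i)$. By induction the kernels are $C^\infty$ on these sets, and so are the curves $\partial E_i^n$.

Finally, $DP^n=-(\partial_w\Phi^n)^{-1}\partial_z\Phi^n$ converges uniformly to $DP^0$ by (9). Thus (10) gives $K_i^n\to K_i^0$ in $C^2(V_i)$, and the curvature of $\partial E_i^n$ tends uniformly to $1/r_i$. A simple closed curve of positive curvature bounds a convex domain. ∎
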